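# On $v_2$-torsion in tmf-cooperations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the 2-primary cooperations algebra $\mathrm{tmf}_*\mathrm{tmf}$ is not the sum of a $v_2$-torsion free module and a vector space in Adams filtration 0. It contains $\Delta$-power torsion of unbounded order and unbounded Adams filtration, and its Adams spectral sequence has arbitrarily long differentials. We also show that the $E_2$-term has $v_2$-torsion in every positive filtration, which disproves a conjecture of Behrens, Bhattacharya and Culver.

## 1. Introduction

The subject of this paper is the $v_2$-torsion in the cooperations of connective topological modular forms at the prime 2. At height 1, the work of Adams [A] on $\mathrm{bu}\wedge\mathrm{bu}$ and of Mahowald [Mah] on $\mathrm{bo}\wedge\mathrm{bo}$ decomposes the Adams $E_2$-term as
$$V\oplus\mathcal C,$$
with $V$ in filtration 0 and $\mathcal C$ free of $v_1$-torsion. The spectral sequence collapses, and $V$ splits off as an Eilenberg–MacLane spectrum. Calculations with the bo-resolution rest on this splitting.

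At height 2, Culver [C] proved the corresponding statements for $\mathrm{tmf}_1(3)$, a form of $BP\langle2\rangle$. He proposed an analogous splitting of $\mathrm{tmf}_*\mathrm{tmf}$ as the route to the tmf-resolution. Behrens, Bhattacharya and Culver [BBC, §1] gave this a precise algebraic form. Writing $\overline{\mathrm{tmf}}$ for the cofibre of the unit, they conjectured that the map of Adams $E_2$-terms
$$E_2^{s,t}(\mathrm{tmf}\wedge\overline{\mathrm{tmf}}^{\wedge n})\longrightarrow v_2^{-1}E_2^{s,t}(\mathrm{tmf}\wedge\overline{\mathrm{tmf}}^{\wedge n})\tag{1.1}$$
is injective for $s>0$, and they computed its target.

The conjecture agrees with the low-degree calculations of [BOSS], and the desired splitting does exist after smashing with the type 2 complex $Z$ [BBBCX]. Davis, Mahowald and Rezk [DM, MR] showed that $\mathrm{tmf}\wedge\mathrm{tmf}$ does not split according to its Brown–Gitler summands, but that leaves the question of torsion open.

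We prove that both the conjecture and the splitting fail, and that no bound on the filtration or on the order of the torsion repairs them. The paper has two parts.

Section 2 is algebraic. For every $n\ge1$ and every $s\geq1$, the map (1.1) has a nonzero kernel in filtration $s$ (Theorem 2.1). The classes come from negative Tate cohomology of $A(2)$. For $n=1$ the first one we construct is in the 452-stem.

Section 3 concerns homotopy groups. For every $e\geq 1$ there is a class in $\mathrm{tmf}_*\mathrm{tmf}$ killed by $\Delta^{8e}$ but not by $\Delta^{8(e-1)}$ (Theorem 3.1). We use the $S^1$-transfer and an unstable argument to construct classes modulo high powers of $\Delta$. A commutator in the Morava stabilizer group prevents them from lifting. We do not determine the whole torsion submodule.

### Conventions

Spectra are 2-local, $H=H\mathbb F_2$, and homology has mod 2 coefficients unless stated otherwise. We write $\zeta_i$ for the conjugate of $\xi_i\in A_*$, and $\alpha(j)$ for the number of ones in the binary expansion of $j$. We abbreviate $\mathrm{Ext}_{A(i)_*}(\mathbb F_2,N)$ to $\mathrm{Ext}_{A(i)}(N)$. The *stem* of a class in $\mathrm{Ext}^{s,t}$ is $t-s$.

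## 2. The Adams $E_2$-term for $\mathrm{tmf}\wedge\mathrm{tmf}$

By [Mat],
$$T:=H_*\mathrm{tmf}=\mathbb F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\zeta_5,\dots].$$
If $\overline T=T/\mathbb F_2$, the source of (1.1) is $\mathrm{Ext}_{A(2)}(\overline T^{\otimes n})$. The localization inverts the class $v_2^8$, which has stem 48 and filtration 8.

**Theorem 2.1.** *Let $n,k\ge1$ and $e\ge0$, and suppose that $s=k+n-4-8e$ is positive. Then $\mathrm{Ext}_{A(2)}(\overline T^{\otimes n})$ contains a class $x$ of filtration $s$ and stem*
$$32(2^k+n-2)-28-48e$$
*such that $v_2^{8e}x\ne0$ and $v_2^{8e+8}x=0$.*

**Corollary 2.2.** *For all $n,s\ge1$, the kernel of (1.1) in filtration $s$ is not annihilated by any fixed power of $v_2^8$.*

*Proof.* Take $e$ large and $k=s+4+8e-n$. ∎

### 2.1. Review of the weight decomposition

Give $\zeta_i$ weight $2^{i-1}$, and let $M(j)\subset T$ be spanned by the monomials of weight $8j$. The coaction of
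$$A(2)_*=\mathbb F_2[\zeta_1,\zeta_2,\zeta_3]/(\zeta_1^8,\zeta_2^4,\zeta_3^2)$$
is induced by $\psi(\zeta_r)=\sum_{i}\zeta_i\otimes\zeta_{r-i}^{2^i}$, and it preserves weight on $T$. Thus $\overline T=\bigoplus_{j\ge1}M(j)$.

Let $\Lambda=(A(2)/\!/A(1))_*$, the exterior algebra on $\zeta_1^4,\zeta_2^2,\zeta_3$. Let $\Lambda_a$ be the subcomodule spanned by products of at most $a$ of these generators. Then $\Lambda_a=\Lambda$ for $a\geq3$, and $\Lambda/\Lambda_2=\Sigma^{17}\mathbb F_2$.

### 2.2. Tate cohomology

For a finite $A(i)_*$-comodule $N$, let $\pi^{A(i)}_{d,s}(N)$ denote its Tate cohomology in stem $d$ and filtration $s\in\mathbb Z$. We omit the superscript when $i=2$. These are the Ext groups of the stable module category. They agree with ordinary Ext for $s>0$, and are a quotient of it for $s=0$.

They have products, long exact sequences, and a change of rings isomorphism $\pi_{d,s}(\Lambda\otimes N)\cong\pi^{A(1)}_{d,s}(N)$. The top degrees of $A(1)$ and $A(2)$ are 6 and 23. With $D$ denoting the linear dual, Tate duality therefore reads
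$$\pi^{A(1)}_{d,s}(N)\cong D\,\pi^{A(1)}_{-5-d,-1-s}(DN),\qquad \pi_{d,s}(N)\cong D\,\pi_{-22-d,-1-s}(DN).$$
It is compatible with the module structures.

**Lemma 2.3.** *There are classes $y_e\in\pi_{-28-48e,\,-3-8e}(\mathbb F_2)$, for $e\geq 0$, with $v_2^{8e}y_e=y_0\neq0$ and $v_2^8y_0=0$.*

*Proof.* The ring $\mathrm{Ext}_{A(2)}(\mathbb F_2)$ is free over $\mathbb F_2[v_1^4,v_2^8]$, and $h_2^2$ is a nonzero element of $\pi_{6,2}(\mathbb F_2)$ [BR, Ch. 3]. By duality there is a nonzero class $y_0\in\pi_{-28,-3}(\mathbb F_2)$. Multiplication by $v_2^{8e}$ into this group is dual to an injection, so it is onto. This gives $y_e$.

The class $v_1^4y_0$ has filtration 1 and stem $-20$, so it vanishes. Hence $v_2^8y_0$ is an element of $\mathrm{Ext}^5$ killed by $v_1^4$, and it vanishes too. ∎

**Lemma 2.4.**

1. *If $N$ is a tensor product of comodules $M(j)$, then $\pi^{A(1)}_{d,*}(N)=0$ for $d\equiv5\pmod 8$.*
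2. *In positive filtration, $\mathrm{Ext}_{A(1)}(T)$ lies in stems $0,1,2,4$ modulo 8. It is $h_0$-torsion free in stems $0$ modulo 8, and is killed by $h_0$ in stems $1$ modulo 8.*

*Proof.* Put $B=\Lambda_1/\mathbb F_2$. Write $N^{\langle b\rangle}$ for the $b$th Adams cover of $N$, the shift in the stable category whose Tate groups are those of $N$ lowered by $b$ filtrations.

Over $A(1)_*$, the comodule $M(j)$ is the sum of the integral Brown–Gitler comodules $\Sigma^{8j+4l}\underline{H\mathbb Z}_l$ for $0\le l\le j$. Their stable types are known [AP, Mah]; see [BOSS, §§2.3, 3.1]. The result is that $M(j)$ is stably a sum of comodules $\Sigma^{8a}\mathbb F_2^{\langle b\rangle}$ and $\Sigma^{8a}B^{\langle b\rangle}$ with $b\ge0$. Moreover $B\otimes B\simeq\Sigma^8\mathbb F_2^{\langle2\rangle}$, so $N$ has the same form.

The Ext groups of $\mathbb F_2$, $B$ and $DB$ are the Adams $E_2$-terms of $\mathrm{bo}$, $\tau_{\ge4}\mathrm{bo}$ and $\Sigma^{-8}\tau_{\ge1}\mathrm{bo}$. Each consists of $h_0$-towers in stems $0,4$ modulo 8, and classes killed by $h_0$ in stems $1,2$ modulo 8. This proves (2). By duality, the negative Tate groups of $\mathbb F_2$ and $B$ lie in stems $3,2,1,7$ modulo 8. This proves (1). ∎

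### 2.3. Raising the filtration

The filtration used here is a variant of the exact sequences of [BHHM, §7].

Let $\sigma\colon T\to T$ be the ring map which replaces each $\zeta_i$ by $\zeta_{i+1}$. It commutes with the $A(2)_*$-coaction, as one checks on generators. It gives subcomodules
$$\sigma M(j)\cong\Sigma^{16j}M(j)\quad\text{of } M(2j).$$
The ring $T$ is free over $\sigma T$, and the quotient comodule algebra is
$$\Xi=T\otimes_{\sigma T}\mathbb F_2=\mathbb F_2[\zeta_1^8]\otimes E(\zeta_2^4,\zeta_3^2,\zeta_4).$$
Let $\Xi_a$ be its part of weight $8a$. Setting $\zeta_1=1$ and lowering the other indices by one gives an isomorphism of comodules $\Xi_a\cong\Sigma^{8a}\Lambda_a$. In particular, there are exact sequences
$$0\to\Xi_2\to\Sigma^{16}\Lambda\to\Sigma^{33}\mathbb F_2\to0,\tag{2.5}$$
$$0\to\Sigma^{24}\Lambda_1\to M(2)\to\Xi_2\to0.$$

The first defines a class $\bar f\in\mathrm{Ext}_{A(2)}^{1,33}(\Xi_2)$. The obstruction to lifting it to $M(2)$ lies in $\mathrm{Ext}_{A(2)}^{2,9}(\Lambda_1)$. Since $\Lambda/\Lambda_1$ begins in degree 10, this group is
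$$\mathrm{Ext}_{A(2)}^{2,9}(\Lambda)=\mathrm{Ext}^{2,9}_{A(1)}(\mathbb F_2)=0.$$
Choose a lift $f\in\pi_{32,1}(M(2))$.

**Proposition 2.6.** *Let $N$ be a tensor product of comodules $M(i)$, and let $j\ge0$. The $\mathrm{Ext}_{A(2)}(\mathbb F_2)$-linear map*
$$\pi_{d,s}(M(j)\otimes N)\longrightarrow\pi_{d+16j+32,\,s+1}(M(2j+2)\otimes N),\qquad y\mapsto f\cdot\sigma(y),$$
*is injective when $d\equiv4\pmod8$.*

*Proof.* For even $a$ with $0\le a\le 2j+2$, let $F_a$ be the intersection of $M(2j+2)$ with the ideal generated by the $\sigma M(i)$ for $i\ge j+1-a/2$. These subcomodules filter $M(2j+2)$. Since $T$ is free over $\sigma T$, multiplication induces isomorphisms
$$F_a/F_{a-2}\cong\Xi_a\otimes\sigma M(j+1-a/2).$$
Our map factors through $\pi_{*,*}(F_2\otimes N)$.

For $a\ge4$ we have $\Xi_a=\Sigma^{8a}\Lambda$. By change of rings and Lemma 2.4, the Tate groups of $(F_a/F_{a-2})\otimes N$ then vanish in stems 5 modulo 8. Therefore
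$$\pi_{*,*}(F_2\otimes N)\to\pi_{*,*}(M(2j+2)\otimes N)$$
is injective in stems 4 modulo 8.

It remains to show that the image of $f\cdot\sigma(y)$ in $\pi_{*,*}((F_2/F_0)\otimes N)$ is nonzero when $y$ is. This image is $\bar f\otimes\sigma(y)$. Multiplication by $\bar f$ is the connecting homomorphism of (2.5) tensored with $\sigma M(j)\otimes N$. Its kernel in the relevant degree is a quotient of
$$\pi_{d+16j+33,\,s}(\Sigma^{16}\Lambda\otimes\sigma M(j)\otimes N)\cong\pi^{A(1)}_{d+17,\,s}(M(j)\otimes N).$$
This group is zero by Lemma 2.4. ∎

*Proof of Theorem 2.1.* Start with $y_e\in\pi_{*,*}(M(0))$. Apply Proposition 2.6 $k$ times, passing through $M(2),M(6),\dots,M(2^{k+1}-2)$. This raises the filtration by $k$ and the stem by $32(2^k-1)$.

Apply it $n-1$ more times with $j=0$, each time taking $N$ to be the comodule already obtained. We get a class $x$ in the stated bidegree, with coefficients in the summand
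$$M(2)^{\otimes(n-1)}\otimes M(2^{k+1}-2)\subset\overline T^{\otimes n}.$$
The composite is $v_2^8$-linear and injective in stems 4 modulo 8. Lemma 2.3 thus gives $v_2^{8e}x\neq0$ and $v_2^{8e+8}x=0$. As $s>0$, these are statements about ordinary Ext. ∎

**Example 2.7.** For $(n,k,e)=(1,4,0)$ we obtain a $v_2$-torsion class of filtration 1 and stem 452. It lies in the summand $M(30)=\Sigma^{240}\underline{\mathrm{bo}}_{30}$, whereas the charts of [BOSS] end with $\underline{\mathrm{bo}}_6$. For $(n,k,e)=(4,1,0)$ we obtain one of filtration 1 and stem 100.

## 3. Torsion in the homotopy of $\mathrm{tmf}\wedge\mathrm{tmf}$

Theorem 2.1 does not settle the topological question, since its classes might not survive. The classes constructed in this section have a different origin.

Fix elements $c_4\in\pi_8\mathrm{tmf}$ and $\Delta^8\in\pi_{192}\mathrm{tmf}$ lifting the modular forms of the same names, with $\Delta^8$ detected by $v_2^{32}$ [BR, Ch. 9]. They act on $\mathrm{tmf}_*\mathrm{tmf}$ through the left factor.

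**Theorem 3.1.** *Let $e\ge1$. For every sufficiently large odd $n$, there is a class*
$$x\in\pi_{2^n-192e}(\mathrm{tmf}\wedge\mathrm{tmf})$$
*with $\Delta^{8e}x=0$ and $\Delta^{8(e-1)}x\ne0$. Moreover, the Adams spectral sequence for $\mathrm{tmf}\wedge\mathrm{tmf}$ has nonzero differentials $d_r$ for arbitrarily large $r$.*

**Corollary 3.2.** *The kernel of $\mathrm{tmf}_*\mathrm{tmf}\to\mathrm{TMF}_*\mathrm{TMF}$ contains nonzero classes of arbitrarily high Adams filtration. There is no splitting of $\mathrm{tmf}$-modules*
$$\mathrm{tmf}\wedge\mathrm{tmf}\simeq C\vee HV$$
*with $V$ a graded $\mathbb F_2$-vector space and $\pi_*C$ free of $\Delta^8$-torsion. Nor is there such a splitting of spectra with $\pi_*C\to\pi_*L_{K(2)}C$ injective.*

*Proof.* The class $\Delta^{8(e-1)}x$ has Adams filtration at least $32(e-1)$. It is killed by $\Delta^8$, so it dies in $\mathrm{TMF}_*\mathrm{TMF}$ and in the $K(2)$-localization. Under either kind of splitting it would lie in $V$, and so have filtration 0. ∎

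### 3.1. A secondary invariant

Let $P=\mathrm{Sq}(0,2)\in A(2)$. On the cohomology of stunted complex projective spaces it acts by $Pb^j=jb^{j+3}$, where $b$ is the generator of degree 2. Define $J$ by the fibre sequence
$$\Sigma^5H\xrightarrow{\ \delta\ }J\to H\xrightarrow{\ P\ }\Sigma^6H.$$
The generator $S\to J$ of $\pi_0J$ factors uniquely through $\tau_{\le5}S=\tau_{\le5}\mathrm{tmf}$. Thus $J$ receives compatible maps from $\mathrm{tmf}$, from $\mathrm{tmf}/\Delta^{8e}$, and from their truncations $\tau_{\le N}$ for $N\ge5$.

From now on $n\ge5$, $m=2^n$ and $k=n-2$. Thus $\zeta_k^4\in H_{m-4}\mathrm{tmf}$.

**Definition 3.3.** Given a spectrum $Y$ with a map to $J$, a class in $Y_{m+1}(\mathrm{tmf})$ is *special* if its image in $J_{m+1}(\mathrm{tmf})$ is $\delta(\zeta_k^4)$.

For large $n$ we will construct special classes, first for $Y=\tau_{\le N}\mathrm{tmf}$ and then for $Y=\mathrm{tmf}/\Delta^{8e}$. We will then show that there are none for $Y=\mathrm{tmf}$ when $n$ is odd.

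### 3.2. Classes from the $S^1$-transfer

We use the gaps in the degrees of a finitely generated unstable module. The idea of exploiting such gaps is familiar from Kuhn's non-realization theorems [K].

**Lemma 3.4.** *Let $W$ be a 1-connected spectrum with $\bigoplus_i\pi_iW$ finite. There is a constant $c$ such that the suspension*
$$\widetilde H_j(\Omega^\infty W)\to H_{j+1}(\Omega^\infty\Sigma W)$$
*is zero whenever $\alpha(j)>c$.*

*Proof.* Consider a fibration of $H$-spaces with base $K(\pi,r)$, where $\pi$ is a finite abelian 2-group and $r\geq 2$. If the cohomology of the fibre is finitely generated as an algebra over the Steenrod algebra, then so is that of the total space [CCS, §6]. By induction, $H^*(\Omega^\infty\Sigma W)$ is finitely generated in this sense.

The cohomology suspension is $A$-linear and kills products, so its image is a finitely generated unstable module. The free unstable module on a class of degree $q$ vanishes in degrees $j$ with $\alpha(j)>q$ [S, §1.6]. ∎

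Let $\beta_m$ denote the generator of $H_m(\mathbb{CP}^\infty;\mathbb Z)$, and also its reduction mod 2.

**Lemma 3.5.** *Let $W$ be as in Lemma 3.4, and let $u\colon\Sigma^\infty\mathbb{CP}^\infty\to W$ be any map. For all sufficiently large $n$, the class $u_*\beta_m\in H_mW$ lifts to $\mathrm{tmf}_mW$.*

*Proof.* We first show that, for fixed $h$ and large $n$, it lifts to $(\tau_{\le h}S)_mW$.

Put $Y_0=\Sigma^\infty\mathbb{CP}^\infty$, and $Y_i=\Sigma^{-i}\Sigma^\infty\Omega^\infty\Sigma^iW$ for $i\ge1$. The map $u$ factors as
$$Y_0\to Y_1\to Y_2\to\cdots\to W,$$
and the first map passes through $\Sigma^\infty\Omega^\infty W$. By Lemma 3.4, there is a constant $c$ such that, for $0\le i<h$,
$$H_jY_i\to H_jY_{i+1}\ \text{ is zero whenever }\ \alpha(j+i)>c.$$
Take $n$ so large that $\alpha>c$ on the whole interval $[m-1-2h,\ m-2]$.

Let $I=\tau_{\ge1}S$, the fibre of $S\to H\mathbb Z$. There are cofibre sequences
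$$I^{\wedge(i+2)}\to I^{\wedge(i+1)}\to K_i:=H\mathbb Z\wedge I^{\wedge(i+1)}.$$
The groups $H\mathbb Z_*H\mathbb Z$ are killed by 2 in positive degrees, by Cartan's calculation. Hence $K_i$ is a wedge of spectra $\Sigma^dH$ with $d\ge i+1$.

Let $o\in I_{m-1}(Y_0)$ be the boundary of $\beta_m$. We claim that, for $0\le i\le h$, the image of $o$ in $(\tau_{\le2h-i}I)_{m-1}Y_i$ lifts to
$$o_i\in(\tau_{\le2h-i}I^{\wedge(i+1)})_{m-1}Y_i.$$
This is clear for $i=0$. Given $o_i$ with $i<h$, its image in $(\tau_{\le2h-i}K_i)_{m-1}Y_i$ has components in the groups $H_jY_i$ with $j=m-1-d$ and $i+1\le d\le2h-i$. For these, $j+i$ lies in the interval above. So the image becomes zero in $Y_{i+1}$.

Over $Y_{i+1}$, the class $o_i$ therefore lifts to the fibre of $\tau_{\le2h-i}I^{\wedge(i+1)}\to\tau_{\le2h-i}K_i$. The $(2h-i-1)$-truncation of this fibre is that of $I^{\wedge(i+2)}$. This gives $o_{i+1}$ and proves the claim.

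Since $\tau_{\le h}I^{\wedge(h+1)}=0$, the image of $o$ in $(\tau_{\le h}I)_{m-1}W$ vanishes. Thus $u_*\beta_m$ lifts to $(\tau_{\le h}S)_mW$.

Now let $\mathrm{tmf}^{\langle r\rangle}$ be the stages of a minimal Adams resolution of tmf. Each $\mathrm{Ext}^s_{A(2)}(\mathbb F_2)$ is finite, so $\mathrm{tmf}/\mathrm{tmf}^{\langle r\rangle}$ is bounded above. Its unit therefore factors through some $\tau_{\le h}S$. For fixed $r$ and large $n$, it follows that $u_*\beta_m$ lifts to $(\mathrm{tmf}/\mathrm{tmf}^{\langle r\rangle})_mW$.

The boundary of $u_*\beta_m$ in $\mathrm{tmf}^{\langle1\rangle}_{m-1}W$ then comes from $\mathrm{tmf}^{\langle r\rangle}_{m-1}W$. Suppose that $W$ is built from $\ell$ suspensions of $H$. Each map in the resolution is zero in homology, so, by induction on $\ell$, a composite of $\ell$ of them is zero in $W$-homology. Taking $r=\ell+1$ shows that the boundary vanishes. ∎

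**Proposition 3.6.** *Let $N\ge5$. For all sufficiently large $n$, the group $(\tau_{\le N}\mathrm{tmf})_{m+1}(\mathrm{tmf})$ contains a special class of finite order.*

*Proof.* The transfer $\Sigma\mathbb{CP}^\infty_+\to S$ has cofibre $\Sigma^2\mathbb{CP}^\infty_{-1}$. Since $Pb^{-1}=b^2$, the map $S\to J$ does not extend over this cofibre. Its composite with the transfer is therefore the nonzero element $\delta(b^2)$ of
$$J^0(\Sigma\mathbb{CP}^\infty_+)\cong H^4(\mathbb{CP}^\infty).$$

Put $W=\Sigma^{-1}\tau_{\le N}\tau_{\ge3}S$. Restricted to $\Sigma\mathbb{CP}^\infty$, the transfer lifts to $\tau_{\ge3}S$, and so defines $u\colon\Sigma^\infty\mathbb{CP}^\infty\to W$. The map $\Sigma W\to J$ lifts through $\delta$ to give $\chi\colon W\to\Sigma^4H$. By the first paragraph, $\chi u=b^2$.

Lemma 3.5 gives a class $z\in\pi_m(W\wedge\mathrm{tmf})$ lifting $u_*\beta_m\in\pi_m(W\wedge H)$. It has finite order, since $W$ is rationally trivial.

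Milnor's coaction sends $b^2$ to $\sum_i b^{2^{i+1}}\otimes\xi_i^4$, so $(b^2)_*\beta_m=\xi_k^4\in H_*H$. In $\pi_*(W\wedge H)$ the homology theory occupies the right-hand factor, and exchanging the factors of $H\wedge H$ is conjugation. Hence $\chi_*z=\zeta_k^4$ in $H_*\mathrm{tmf}\subset A_*$. The image of $z$ under $\Sigma W\to\tau_{\le N}\mathrm{tmf}$ is special. ∎

### 3.3. Lifting modulo powers of $\Delta$

We use two consequences of the calculation of $\pi_*\mathrm{tmf}$ [BR, Ch. 9].

* The spectrum $\mathrm{tmf}/(c_4,\Delta^8)$ is bounded above.
* There is a class $j^{-1}\in\pi_0(c_4^{-1}\mathrm{tmf})$ with $\Delta^8=c_4^{24}j^{-8}$, and $\pi_*(c_4^{-1}\mathrm{tmf})\cong\pi_*KO\otimes\mathbb Z[j^{-1}]$ as a $\mathbb Z[j^{-1}]$-module. Evaluation at the cusp [LN] is a ring map $c_4^{-1}\mathrm{tmf}\to KO$ inducing reduction modulo $j^{-1}$.

Let $L_i$ be the cofibre of $j^{-i}$ on $c_4^{-1}\mathrm{tmf}$. Then $L_1\simeq KO$, and the cofibre sequences $L_{i-1}\to L_i\to KO$ are short exact on homotopy groups. They therefore remain cofibre sequences after passing to connective covers. Write $L_i\langle a\rangle=\tau_{\ge8a}L_i$.

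**Lemma 3.7.** *Every class of finite order in $L_i\langle a+i\rangle_m(\mathrm{tmf})$ maps to zero in $L_i\langle a\rangle_m(\mathrm{tmf})$.*

*Proof.* For $i=1$ we must show that the Bott class kills the torsion in $\mathrm{bo}_d(\mathrm{tmf})$ when $8\mid d$. Apply Lemma 2.4(2) to the Adams spectral sequence of $\mathrm{bo}\wedge\mathrm{tmf}$. No differential leaves stem $d$. None enters it, because the source is $h_0$-power torsion and the target is $h_0$-torsion free.

Thus nonzero classes of positive filtration in these stems have infinite order. The product of a torsion class with the Bott class has finite order and positive filtration, so it is zero.

Now let $i>1$. By the case $i=1$, the image of our class in $L_i\langle a+i-1\rangle_m(\mathrm{tmf})$ lifts to $L_{i-1}\langle a+i-1\rangle_m(\mathrm{tmf})$. The lift has finite order, because $\mathrm{bo}_*\mathrm{tmf}$ is torsion in odd degrees. Induction completes the proof. ∎

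**Proposition 3.8.** *Let $e\ge1$. For all sufficiently large $n$, the group $(\mathrm{tmf}/\Delta^{8e})_{m+1}(\mathrm{tmf})$ contains a special class.*

*Proof.* Put $Y=\mathrm{tmf}/\Delta^{8e}$. Since $Y/c_4$ is bounded above, there is an $a\ge1$ for which $\tau_{\ge8a}Y\simeq L_{8e}\langle a\rangle$.

For large $n$, Proposition 3.6 gives a special class of finite order in $(\tau_{<8(a+8e)}Y)_{m+1}(\mathrm{tmf})$. Its boundary lies in $L_{8e}\langle a+8e\rangle_m(\mathrm{tmf})$, and dies in $L_{8e}\langle a\rangle_m(\mathrm{tmf})$ by Lemma 3.7. So its image in $(\tau_{<8a}Y)_{m+1}(\mathrm{tmf})$ lifts to $Y_{m+1}(\mathrm{tmf})$. Any such lift is special. ∎

### 3.4. An obstruction in the stabilizer group

Let $R=\mathrm{tmf}_1(3)$, a commutative tmf-algebra with $\pi_*R=\mathbb Z_{(2)}[a_1,a_3]$ [LN]. Negation of the level structure gives a tmf-algebra involution $\gamma$ of $R$ [HL]. As a tmf-module, $R\simeq\mathrm{tmf}\wedge DA(1)$, where $DA(1)$ is a finite complex with even cells and a single bottom cell in dimension 0 [Mat].

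In particular, $R_*\mathrm{tmf}\to R_*R$ is split injective. By Culver's theorem [C, Theorem 2.1], the Adams $E_2$-term for $R\wedge R$ is concentrated in even stems in positive filtration. We deduce:
$$\text{odd-degree classes in }R_*\mathrm{tmf}\text{ are detected in mod 2 homology.}\tag{3.9}$$

Put $k(2)=R/(2,a_1)$. There is a cofibre sequence of $R$-modules
$$\Sigma^6k(2)\xrightarrow{a_3}k(2)\xrightarrow{\ \varepsilon\ }H\xrightarrow{\ \partial\ }\Sigma^7k(2),\qquad\varepsilon\partial=Q_2.$$
We also write $\varepsilon$ for the map $R\to H$.

**Lemma 3.10.** *There is a $\mathrm{tmf}$-module map $\theta\colon R\to\Sigma^6k(2)$ such that $a_3\theta$ is the reduction of $\gamma-1$. As maps of spectra, $\varepsilon\theta=P\varepsilon$.*

*Proof.* The tmf-module maps $R\to H$ form the group $H^0(DA(1))$, and are detected on $\pi_0$. Hence $\varepsilon(\gamma-1)=0$, which gives $\theta$.

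Let $b\in R^2(\mathbb{CP}^\infty)$ be a coordinate. The involution $\gamma$ acts on $\pi_*R$ by signs, and
$$\gamma(b)=-[-1](b)\equiv b+a_3b^4\pmod{2,a_1,b^5}.$$
Therefore $\varepsilon\theta(b^j)=jb^{j+3}=Pb^j$. The group $H^6R$ has basis $\mathrm{Sq}^6\varepsilon,\ P\varepsilon$, and its elements are determined by their values on $b$ and $b^3$. ∎

We next recall how cooperations define functions on the stabilizer group. See [R, §6.2 and Appendix A2] and [BOSS, §4.5].

Use a 2-typical coordinate on $R$, so that there is a ring map $BP\to R$. Setting $2=a_1=0$ and $a_3=1$ gives a formal group law of height 2 over $\mathbb F_2$. It is the formal group of the curve $y^2+y=x^3$. By homogeneity, multiplication by any $a\in\mathbb F_4$ is an endomorphism $[a]$ of this law.

The Frobenius $\phi$ is a uniformizer of the endomorphism ring, and $\phi[a]=[a^2]\phi$. The elements of the group $\mathbb S$ of strict automorphisms are written uniquely as
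$$g=1+\sum_{i\ge1}[t_i(g)]\,\phi^i,\qquad t_i(g)\in\mathbb F_4.$$

Let $G\subset\mathbb S$ be the quaternion group of order 8 coming from automorphisms of the curve. If $q\in G$ has order 4, then $q-1$ has reduced norm 2, so $t_1(q)\neq0$. The homomorphism $t_1\colon G\to\mathbb F_4$ thus has kernel $\{\pm1\}$, and is onto.

Let $E$ be the associated Lubin–Tate spectrum over $\mathbb F_4$. The group $\mathbb S$ acts on $E$, and $G$ acts by tmf-algebra maps. There is a tmf-algebra map $R\to E$ under which $\gamma$ corresponds to $-1\in G$. It sends $a_3$ to a unit, and $E_*/(2,a_1)$ is the graded residue field, on which $\mathbb S$ acts trivially.

An even-degree class $w\in E_*\mathrm{tmf}$ defines a function $\bar w\colon\mathbb S\to\mathbb F_4$. Its value at $g$ is the residue of the image of $w$ under
$$E\wedge\mathrm{tmf}\to E\wedge E\xrightarrow{1\wedge g}E\wedge E\to E.$$
For $q\in G$, acting on $E_*\mathrm{tmf}$ through $E$, the definition gives
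$$\bar w(gq)=\bar w(g),\qquad\overline{qw}(g)=\bar w(q^{-1}g).\tag{3.11}$$

In the same way, classes in $k(2)_*R$ define functions on $\mathbb S$. Multiplication by $a_3$ does not change the function. The image of $t_i\in BP_*BP$ gives the function $t_i$, and has Hurewicz image $\zeta_i^2\in H_*R$. With the opposite convention for the action one gets $t_i(g^{-1})$ instead. This is immaterial, since we will only use invariance under conjugation.

**Proposition 3.12.** *If $n$ is odd, then $\mathrm{tmf}_{m+1}(\mathrm{tmf})$ contains no special class.*

*Proof.* Suppose that $z$ is special. We will attach to $z$ a function on $\mathbb S$ with incompatible properties.

*Step 1: a class in $k(2)_*\mathrm{tmf}$.* The image of $z$ in $H_*\mathrm{tmf}$ is zero. The primitives of $H_*(\mathrm{tmf}\wedge\mathrm{tmf})$ embed in $H_*\mathrm{tmf}$ by change of rings, so $z$ has trivial Hurewicz image. By (3.9), it maps to zero in $R_{m+1}\mathrm{tmf}$.

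Let $\widetilde J$ be the fibre of $\theta$. The unit of $R$ lifts to a module map $\mathrm{tmf}\to\widetilde J$. Lemma 3.10 gives a map $\widetilde J\to J$, compatible with the units and with the defining fibre sequences.

The image of $z$ in $\widetilde J_{m+1}\mathrm{tmf}$ comes from some $y\in k(2)_{m-4}\mathrm{tmf}$. Since $z$ is special,
$$\varepsilon y=\zeta_k^4+Pw_1\quad\text{for some }w_1\in H_{m+2}\mathrm{tmf}.$$

*Step 2: the form of the function $\bar y$.* Regard $y$ as a class in $k(2)_*R$. The $Q_2$-Margolis homology of $H_*R$ is spanned by monomials in the $\zeta_i^2$ [C, §2.3]. Thus
$$\varepsilon y=p_0(\zeta_1^2,\zeta_2^2,\dots)+Q_2w_2$$
for a homogeneous polynomial $p_0$ and some $w_2\in H_{m+3}R$. Then $y-p_0(t_1,t_2,\dots)-\partial w_2$ is divisible by $a_3$, while $\partial w_2$ is killed by $a_3$. Repeating the argument shows that
$$\bar y=p_0(t)+p_1(t)+\cdots,$$
a finite sum in which $p_i$ has degree $m-4-6i$. Here $|t_j|=2^{j+1}-2$.

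The monomial $\zeta_k^4$ has weight $m/2$, and every monomial of that weight has degree less than $m$. The operations $P$ on $H_*\mathrm{tmf}$ and $Q_2$ on $H_*R$ preserve weight. So $\zeta_k^4$ occurs in neither $Pw_1$ nor $Q_2w_2$, and $t_k^2$ has coefficient 1 in $p_0$. Since $|t_k^2|=m-4<|t_{k+1}|$, we obtain
$$\bar y=t_k^2+\lambda(t_1,\dots,t_{k-1})\,t_k+\mu(t_1,\dots,t_{k-1})\tag{3.13}$$
for some polynomials $\lambda$ and $\mu$.

*Step 3: invariance of $\bar y$.* Let $C$ be the cofibre of the tmf-module map
$$z\colon\Sigma^{m+1}\mathrm{tmf}\to\mathrm{tmf}\wedge\mathrm{tmf}.$$
For a tmf-module $N$, write $N_*[C]=\pi_*(N\wedge_{\mathrm{tmf}}C)$. Because $z$ vanishes in $R_*\mathrm{tmf}$, every $R$-module $N$ gives a short exact sequence
$$0\to N_*\mathrm{tmf}\to N_*[C]\to\pi_{*-m-2}N\to0.$$

The image of $z$ in $\widetilde J_*[C]$ is zero. Hence $y=\theta\iota$ in $k(2)_*[C]$ for some $\iota\in R_{m+2}[C]$. Since $\gamma$ acts trivially on $\pi_0R=\mathbb Z_{(2)}$, the class $c=(\gamma-1)\iota$ lies in $R_{m+2}\mathrm{tmf}$. It reduces to $a_3y$, so $\bar c=\bar y$.

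Now pass to $E_*[C]$, and let $q\in G$. The image of $\iota$ in $\pi_0E$ lies in $\mathbb Z_{(2)}$, so $w=q\iota-\iota$ lies in $E_{m+2}\mathrm{tmf}$. As $\gamma=-1$ is central in $G$,
$$qc=c+(\gamma-1)w.$$
By (3.11), $\overline{\gamma w}(g)=\bar w(-g)=\bar w(g)$. Thus $\overline{qc}=\bar c$. Using (3.11) again, $\bar y$ is invariant under both left and right translation by $G$. In particular,
$$\bar y(qgq^{-1})=\bar y(g)\qquad(q\in G,\ g\in\mathbb S).\tag{3.14}$$

*Step 4: a commutator.* Let $\omega\in\mathbb F_4\setminus\mathbb F_2$, and put $g=1+[\omega]\phi^{k-1}$. Since $n$ is odd, $k-1$ is even, so $\phi^{k-1}$ commutes with every $[a]$. For $q\in G$ with $t_1(q)=a$, we find
$$qg-gq\equiv[a\omega^2+\omega a]\,\phi^k=[a]\,\phi^k\pmod{\phi^{k+1}}.$$
Hence $qgq^{-1}$ has the same coordinates $t_1,\dots,t_{k-1}$ as $g$, and has $t_k=a$.

Every $a\in\mathbb F_4$ arises from some $q\in G$. By (3.13) and (3.14), a monic quadratic polynomial is therefore constant on $\mathbb F_4$. This is impossible. ∎

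### 3.5. Unbounded torsion and long differentials

*Proof of Theorem 3.1.* Let $n$ be odd and large. By Proposition 3.8 there is a special class $z\in(\mathrm{tmf}/\Delta^{8e})_{m+1}(\mathrm{tmf})$. Let
$$x\in\mathrm{tmf}_{m-192e}(\mathrm{tmf})$$
be its boundary. Then $\Delta^{8e}x=0$.

The class $\Delta^{8(e-1)}x$ is the boundary of the image of $z$ in $(\mathrm{tmf}/\Delta^8)_{m+1}(\mathrm{tmf})$. If it were zero, that image would lift to a special class in $\mathrm{tmf}_{m+1}(\mathrm{tmf})$, contrary to Proposition 3.12. This proves the first assertion.

For the second, fix $r\ge2$, and use the Adams resolution $\mathrm{tmf}^{\langle s\rangle}\wedge\mathrm{tmf}$. Since $J$ is built from two copies of $H$, the map $\mathrm{tmf}\to J$ factors through $\mathrm{tmf}/\mathrm{tmf}^{\langle2\rangle}$. The map $\mathrm{tmf}\to\mathrm{tmf}/\mathrm{tmf}^{\langle r\rangle}$ factors through some $\tau_{\le N}\mathrm{tmf}$. For large odd $n$, Proposition 3.6 therefore gives a special class in $(\mathrm{tmf}/\mathrm{tmf}^{\langle r\rangle})_{m+1}(\mathrm{tmf})$.

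Let $w\in\mathrm{tmf}^{\langle r\rangle}_m(\mathrm{tmf})$ be its boundary. The image of $w$ at stage 0 is zero, while its image at stage 2 is nonzero by Proposition 3.12. So for $s=0$ or $s=1$ there is a class in $E_1^s$ whose boundary at stage $s+1$ is nonzero and lifts to stage $r$.

The spectra involved are connective and of finite type, so this nonzero boundary cannot lift to every stage. The class therefore supports a nonzero differential of length at least $r-1$. ∎
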